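\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\Sx{\mathbb S}
\def\dv{\operatorname{div}}

\begin{document}
\title[Predators with density-dependent dispersal]{Arbitrary dynamics among predators that differ only in their density-dependent dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ predators that share one prey in a heterogeneous habitat and differ only in the way their dispersal rates decrease with the prey density. If the rates are distinct constants, no two predators can coexist at a steady state. We show that an arbitrarily weak density dependence makes every kind of dynamics possible. In every smooth heterogeneous habitat, for a range of predator death and diffusion rates, any smooth selection equation on the $(n-1)$-simplex is the global dynamics of the system for some choice of dispersal rates, up to an arbitrarily small error and a change of time unit. In particular, any number of predators can coexist at a globally stable steady state, three can cycle, and four can be chaotic. The proof perturbs the dispersal rates in thin windows of prey density, where selection is given by line integrals over a closed curve that can be chosen freely.
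\end{abstract}
\maketitle

\section{Introduction}

How many species can live on one resource, and how much of their diversity can be explained by movement alone? These questions are usually studied by comparing populations with the same demography and different dispersal strategies. For random dispersal in a habitat that varies in space but not in time, the known answers point to exclusion. Hastings \cite{Ha} showed that a slower disperser invades a faster one, and Dockery et al.\ \cite{DHMP} proved that the slower of two competitors excludes the other. They conjectured that the slowest wins among any number of competitors. This was confirmed for certain open sets of diffusion rates in \cite{CL}, and for three species in the recent preprint \cite{three}. Conditional dispersal behaves differently: it allows two otherwise identical species to coexist \cite{CCL}, and also three \cite{GLMP,LM}. Taxis has also been reported to increase diversity in large communities whose members differ in their interactions \cite{taxis}.

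We consider the prey-dependent dispersal introduced by Kareiva and Odell \cite{KO}, with $n$ predators:
\begin{equation}\label{model}
\begin{cases}
u_t=\epsilon\Delta u+u(m(x)-u)-F(u)\sum_{i=1}^n v_i, &\text{in }\Omega\times\R^+,\\
(v_i)_t=\Delta(d_i(u)v_i)+(\alpha F(u)-\theta)v_i, &\text{in }\Omega\times\R^+,\quad 1\le i\le n,\\
\nabla u\cdot\mathbf n=\nabla v_i\cdot\mathbf n=0, &\text{on }\partial\Omega\times\R^+.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ $(N\ge1)$ is a smooth bounded domain with outward normal $\mathbf n$, $u$ is the prey density, $v_i$ are the predator densities, and $\epsilon,\alpha,\theta>0$. The predators share the functional response $F$, the conversion rate $\alpha$ and the death rate $\theta$. Only their dispersal rates $d_i$, which are smooth positive functions on $[0,\infty)$, may differ.

For $n=1$ and constant $m$, boundedness and stability were studied by Jin and Wang \cite{JW}. For $n=1$ and non-constant $m$, Tang and Wang \cite{TW} showed that a decreasing dispersal rate enlarges the parameter region in which predator and prey coexist. They interpreted this as evidence that density-dependent dispersal increases biodiversity. In a related two-species model with random dispersal, Lou and Xin \cite{LX} constructed heterogeneous coefficients that produce a Hopf bifurcation.

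Our goal is to determine what density-dependent dispersal can do when predators compete and the habitat is given. We assume throughout that
\begin{enumerate}
\item[$(H_1)$] $m\in C^\infty(\bar\Omega)$ is not constant and $\int_\Omega m\,dx>0$;
\item[$(H_2)$] $F\in C^\infty([0,\infty))$, $F(0)=0$ and $F'>0$.
\end{enumerate}
The dispersal rates that we construct satisfy
\begin{enumerate}
\item[$(H_3)$] $d_i'<0$ on $[0,\infty)$ for all $i$.
\end{enumerate}
Let $\Sx=\{p\in\R^n:p_i\ge0,\ \sum p_i=1\}$. The general smooth law for the relative abundances of $n$ species is the selection equation
\begin{equation}\label{sel}
p'=\mathcal V_R(p),\qquad (\mathcal V_R)_i(p)=p_i\big(R_i(p)-p\cdot R(p)\big),
\end{equation}
where $R:\Sx\to\R^n$ is arbitrary.

We prove two theorems. Theorem \ref{global} says that in every habitat satisfying $(H_1)$, for a range of $\theta$ and $\mu$ independent of $n$ and $R$, there are decreasing rates $d_i$ arbitrarily close to the constant $\mu$ for which the global dynamics of \eqref{model} is as close to \eqref{sel} as we wish. Theorem \ref{local} is a local version without restrictions on $\theta$ and $\mu$. In dimensions two and three, it applies near a stable coexistence state of the model in \cite{TW} whenever the prey profile has a suitable saddle.

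These results are analogues of Smale's theorem on competing species \cite{Sm}. In that theorem, and in realization results such as \cite{Po,DP,KV}, the reaction terms are chosen to produce the desired dynamics. Coexistence on one prey in the manner of \cite{AM} also relies on differences between the functional responses. Here the domain and all reaction terms are fixed in advance.

As in \cite{TW}, we remove the cross-diffusion from the stationary problem by setting $w_i=d_i(u)v_i$. As in Pol\'a\v cik's method \cite{Po}, we prescribe finitely many Taylor coefficients of the flow on an invariant manifold. The difficulty is that a perturbation of $d_i$ determines both how a predator responds to the prey and how it changes the prey distribution, and all the lower-order effects of this feedback must cancel exactly. We achieve this by concentrating the perturbations near finitely many prey densities.

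Section 2 provides a stable state with one predator and verifies a sign condition for it. Section 3 constructs the dispersal rates. Section 4 reduces the dynamics to an invariant manifold and proves the main results.

\section{Stability of the resident state}

We write
\[
f=\alpha F-\theta,\qquad e=\frac fF=\alpha-\frac\theta F,\qquad v=\sum_{i=1}^n v_i,
\]
and denote by $s_0$ the zero of $f$. Note that $e'>0$. By Amann's theory \cite{Am}, \eqref{model} generates a smooth local semiflow on $\mathcal X=W^{1,2N+4}(\Omega;\R^{n+1})$ which depends smoothly on parameters and preserves nonnegativity. We call $\mathbf u=(u,v_1,\dots,v_n)\in\mathcal X$ \emph{admissible} if $\mathbf u\ge0$, $u\not\equiv0$ and $v\not\equiv0$. A solution is \emph{entire} if it is defined for all $t\in\R$.

We recall some standard facts \cite{CC,TW}. The prey equation with $v=0$ has a unique positive steady state $\tilde u$. It is non-constant and linearly stable, and it attracts all nonnegative nonzero data. Let $\lambda_1(\mu,b)$ be the principal Neumann eigenvalue of $\mu\Delta+b$. For non-constant $b$, it decreases strictly from $\max b$ to the mean of $b$ as $\mu$ runs through $(0,\infty)$. Set
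\[
\theta_0=\frac{\alpha}{|\Omega|}\int_\Omega F(\tilde u)\,dx,\qquad \theta^*=\alpha F(\max\tilde u).
\]
For $\theta\in(\theta_0,\theta^*)$ there is a unique $\mu^*=\mu^*(\theta)$ with $\lambda_1(\mu^*,f(\tilde u))=0$, and $\mu^*\to0$ as $\theta\uparrow\theta^*$.

\begin{lemma}\label{bounds}
Let $\theta\in(\theta_0,\theta^*)$. There are $\delta_0,C_0,c_0>0$, independent of $n$, such that the following holds. If $\mu\in[\mu^*/2,\mu^*]$ and $\|d_i-\mu\|_{C^2}\le\delta_0$ for all $i$, then every admissible solution is global and eventually stays in the compact set
\[
\mathcal K=\Big\{\mathbf u\ge0:\ \|u\|_{C^{3/2}}+\sum_i\|v_i\|_{C^{3/2}}\le C_0,\ \int_\Omega u\ge c_0\Big\}.
\]
If $\mu<\mu^*$, there are also $\delta_1,c_1>0$, depending on $\mu$ but not on $n$, such that for $\|d_i-\mu\|_{C^2}\le\delta_1$ the solution eventually stays in $\mathcal K_1=\mathcal K\cap\{\int_\Omega v\ge c_1\}$.
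\end{lemma}

\begin{proof}
The maximum principle and the inequality $\frac d{dt}\int(\alpha u+v)\le C-\theta\int(\alpha u+v)$ give eventual bounds for $\|u\|_\infty$ and $\int v$. We improve them by duality, as in \cite{CDF}.

Put $r=2N+4$ and $1/a_j=1-j/r$ for $0\le j\le r-1$, with conjugate exponents $a_j'$. On an interval $(t_0,t_1)$ of length at most one, let $\psi$ solve $\psi_t+d_i(u)\Delta\psi=-G$ with Neumann conditions and $\psi(t_1)=0$. If $\delta_0$ is small and $j\ge1$, maximal regularity for $\mu\Delta$ bounds $\psi$ in $W^{2,1}_{a_j'}$, and hence in $L^{a_{j-1}'}$, by $C\|G\|_{L^{a_j'}}$. For a cut-off $\chi(t)$ with $\chi(t_0)=0$,
\[
\iint\chi v_iG=\iint(\chi'+\chi f(u))v_i\psi .
\]
After $r-1$ steps, the $L^r$ norm of $v_i$ on a shorter cylinder is bounded by a multiple of its $L^1$ norm on the original one. Then $u$ is bounded in $W^{2,1}_r$, so $\nabla u$ is bounded in $C^{1/2,1/4}$. Schauder estimates for equations in divergence form \cite{Li} now bound $\|v_i(t_1)\|_{C^{3/2}}$ by a multiple of the same $L^1$ norm. These bounds can be summed over $i$ with constants independent of $n$. They also exclude blow-up.

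For the lower bounds we use an elementary observation. Suppose that $y>0$, that $y'\ge-Cy$, and that $y'(t)\ge c'y(t)$ whenever $y\le c$ on $[t-T,t]$, where $c,c'>0$. Then eventually $y\ge c\exp(-CT)$.

First let $y=\int u\phi$, where $\phi>0$ is the eigenfunction for $\lambda_1(\epsilon,m)>0$. Then
\[
y'=\int u\Big(\lambda_1(\epsilon,m)-u-\frac{F(u)}uv\Big)\phi .
\]
If $y$ is small on a long interval, then $\|u\|_\infty$ is small there by interpolation, so $f(u)\le-\theta/2$. Hence $\|v\|_\infty$ is small at the end of the interval, and the observation applies.

Next let $y=\int v\phi$, where $\phi>0$ is the eigenfunction for $\lambda=\lambda_1(\mu,f(\tilde u))>0$. Then $y'\ge(\lambda-C\delta_1-C\|u-\tilde u\|_\infty)y$. If $y$ is small on a long interval, so is $\|v\|_\infty$. Since $\int u\ge c_0$, it follows that $u$ is close to $\tilde u$ at the end of the interval, and the observation applies again.
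\end{proof}

\begin{lemma}\label{resident}
Let $n=1$, $\theta\in(\theta_0,\theta^*)$ and $d(u)=\mu(1+\gamma\exp(-u))$. If $\mu<\mu^*$ is close to $\mu^*$ and $\gamma\ge0$ is small, depending on $\mu$, then \eqref{model} has exactly one entire solution in $\mathcal K_1$. It is a linearly stable positive steady state $(U,V)$, which depends continuously on $\gamma$ in $C^2(\bar\Omega)$. For $\gamma=0$, $U\to\tilde u$ in $C^2(\bar\Omega)$ as $\mu\uparrow\mu^*$.
\end{lemma}

\begin{proof}
First let $\gamma=0$. Put $\lambda=\lambda_1(\mu,f(\tilde u))$, let $\phi>0$ be the eigenfunction with $\int\phi^2=1$, and set $y=\int v\phi$. An entire solution in $\mathcal K$ satisfies $u\le\tilde u$ by comparison, and
\begin{equation}\label{y}
y'=\lambda y-\alpha\int(F(\tilde u)-F(u))v\phi .
\end{equation}
At $\mu=\mu^*$, $y$ is nonincreasing, so a limit of backward time translates has $y\equiv\sup y$. If $\sup y>0$, this limit has $v>0$ and $u\equiv\tilde u$, which contradicts the prey equation. Thus $v\equiv0$, and then $u\equiv\tilde u$. By compactness, all entire solutions in $\mathcal K$ are uniformly close to $(\tilde u,0)$ when $\mu$ is close to $\mu^*$.

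At $\mu^*$, the linearization at $(\tilde u,0)$ is triangular. It has the simple eigenvalue $0$ with eigenvector $(-\psi,\phi)$, where
\[
\psi=(-\epsilon\Delta-m+2\tilde u)^{-1}(F(\tilde u)\phi)>0,
\]
and all other eigenvalues are negative. The entire solutions therefore lie on the one-dimensional center manifold \cite{He}, where \eqref{y} becomes
\[
y'=y\big(\lambda-ay+O(|y|(|y|+|\mu-\mu^*|))\big),\qquad a=\alpha\int F'(\tilde u)\psi\phi^2>0 .
\]
The only small entire solution with $\inf y>0$ is the hyperbolic sink $y\approx\lambda/a$. It belongs to $\mathcal K_1$, since $\mathcal K_1$ contains an entire solution by Lemma \ref{bounds}. Convergence in $C^2$ follows from elliptic regularity.

For small $\gamma>0$, the sink persists and attracts a fixed neighborhood uniformly. By compactness, this neighborhood contains all entire solutions in $\mathcal K_1$.
\end{proof}

Now let $d$ be any dispersal rate and $(U,V)$ a positive steady state for $n=1$. We call it the \emph{resident state}. Put $W=d(U)V$ and, where $\nabla U\neq0$,
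\[
q=|\nabla U|,\qquad \nu=\nabla U/q,\qquad \kappa=\dv\nu .
\]
A value $s$ of $U$ is \emph{regular} if $q>0$ on $\{x\in\bar\Omega:U=s\}$. The Neumann condition makes $\nu$ tangent to $\partial\Omega$. For regular $s$ and $j\ge1$ define
\begin{equation}\label{M}
M_j(s)=\int_{\{U=s\}}\frac{W^{j+1}}{q^{2j}}\Big[e'(s)q+e(s)\big(\kappa+(3j-1)\partial_\nu\ln W-(2j-1)\partial_\nu\ln q\big)\Big]dS .
\end{equation}
These numbers will appear in Lemma \ref{layer}. We shall need the condition
\begin{enumerate}
\item[$(S_L)$] for each $j\le L$, $M_j\not\equiv0$, and $M_j$ takes both signs if $j$ is even.
\end{enumerate}
For fixed $L$ it persists under small $C^2$ changes of $(U,W)$ that respect the Neumann condition. By a \emph{simple saddle} we mean an interior nondegenerate critical point with indefinite Hessian which is the only critical point on its level set.

\begin{lemma}\label{sign}
The following statements hold.
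\begin{itemize}
\item[(i)] If $s_0$ is a regular value of $U$, then $M_j(s_0)>0$ for all $j$.
\item[(ii)] If in addition $N\in\{2,3\}$ and $U$ has a simple saddle, then $(S_L)$ holds for all $L$.
\item[(iii)] There is $\theta_1\in(\theta_0,\theta^*)$ such that, for $\theta\in(\theta_1,\theta^*)$, $\gamma=0$ and $\mu$ close to $\mu^*(\theta)$, every $M_j$ associated with the state of Lemma \ref{resident} is negative somewhere.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from $e(s_0)=0<e'(s_0)$. The level set is nonempty because $\int f(U)V=0$.

Let $I_j(s)=\int_{\{U=s\}}W^{j+1}q^{1-2j}dS$. Moving the level sets with velocity $\nu/q$ gives
\begin{equation}\label{I}
I_j'(s)=\int_{\{U=s\}}\frac{W^{j+1}}{q^{2j}}\big[\kappa+(j+1)\partial_\nu\ln W-(2j-1)\partial_\nu\ln q\big]dS .
\end{equation}
For (ii), let $s_c$ be the level of the saddle, so that $e(s_c)\ne0$, and put $\rho=|s-s_c|^{1/2}$. For small $\rho>0$ we have $q\ge c\rho$ on $\{U=s\}$. Hence
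\[
\frac{M_j}{eI_j}=(\ln I_j)'+O(|s-s_c|^{-1/2}).
\]
On either side of $s_c$, the level set has area at least $c\rho^{N-1}$ within distance $C\rho$ of the saddle. Thus $I_j\ge c\rho^{N-2j}\to\infty$ for $j\ge2$. The error term is integrable, so $M_j/e$ takes positive values to the left of $s_c$ and negative values to the right.

For (iii), use Sard's theorem to fix $s_1<s_2<s_3<s_4$ such that $[s_1,s_4]$ consists of regular values of $\tilde u$. For $\theta$ close to $\theta^*$ we have $f\le-c$ on $[0,s_4]$. Take $\mu$ so close to $\mu^*$ that $U$ is close to $\tilde u$ in $C^2$. The constants below are then independent of $j$, $\theta$ and $\mu$. By \eqref{M} and \eqref{I},
\[
M_j=e\,\frac{3j-1}{j+1}I_j'+O(j)I_j\quad\text{on }[s_1,s_4].
\]
Suppose that $M_j\ge0$ on this interval. Then $I_j'\le CjI_j$, and the coarea formula gives
\[
\|W\|_{L^{j+1}(\{s_2<U<s_4\})}\le C\|W\|_{L^{j+1}(\{s_1<U<s_2\})}\le C\max_{\{U\le s_2\}}W .
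\]
On $\{U<s_4\}$ we have $\mu\Delta W\ge cW$. The local maximum estimate for subharmonic functions with Neumann conditions bounds $\max_{\{U=s_3\}}W$ by a multiple of the left-hand side. On the other hand, $\exp(c'(U-s_3)/\sqrt\mu)$ is a supersolution on $\{U<s_3\}$ for a small fixed $c'>0$. Therefore
\[
\max_{\{U\le s_2\}}W\le\exp\big(-c'(s_3-s_2)/\sqrt\mu\big)\max_{\{U=s_3\}}W .
\]
These inequalities are incompatible for small $\mu$. Since $\mu^*(\theta)\to0$ as $\theta\uparrow\theta^*$, (iii) follows.
\end{proof}

\section{Construction of the dispersal rates}

In this section $n\ge2$, and $(U,V)$ is a linearly stable resident state for a dispersal rate $d$. We put $g=1/d$ and look for rates of the form
\begin{equation}\label{di}
1/d_i=g_i=g+\eta h_i,\qquad h_i\in C_c^\infty((0,\infty)),
\end{equation}
with $\eta$ small.

\subsection{Growth rates at fixed frequencies}
For $p\in\Sx$ consider the Neumann problem
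\begin{equation}\label{static}
\begin{cases}
\epsilon\Delta u+u(m-u)-F(u)\sum_ip_ig_i(u)w_i=0,\\
\Delta w_i+(f(u)-\lambda_i)g_i(u)w_i=0,\quad 1\le i\le n,\\
\int w_1=\dots=\int w_n,\qquad \sum_ip_i\lambda_i=0,
\end{cases}
\end{equation}
with unknowns $u$, $w_i$ and $\lambda_i\in\R$. The number $\lambda_i$ is the growth rate of predator $i$ when the frequencies are held fixed.

At $\eta=0$, \eqref{static} has the solution $u=U$, $w_i=W$, $\lambda_i=0$. The linearized predator equations are
\begin{equation}\label{lin}
-\Delta\dot w_i-(fg)(U)\dot w_i-(fg)'(U)W\dot u+\dot\lambda_ig(U)W=0 .
\end{equation}
Subtracting two of them and testing with $W$ shows that all $\dot\lambda_i$ are equal, hence zero. Then $\dot w_i-\dot w_j$ is a multiple of $W$ with zero mean, hence zero. What remains is the linearized problem for one predator, which has only the trivial solution. By the Fredholm alternative, the linearization of \eqref{static} is invertible, in the classical sense and also in the weak sense on $W^{1,r}$ for $1<r<\infty$. Thus \eqref{static} has a locally unique solution, smooth in $(p,\eta)$.

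Let $\Pi=\{\sum p_i=1\}$ and $\Pi_0=\{\sum\xi_i=0\}$. We record the differences $\lambda_i-\lambda_j$ in a one-form on $\Pi$ and expand it in $\eta$:
\[
\sum_i\lambda_i(p,\eta)\,dp_i\sim\sum_{k\ge1}\eta^kT_k .
\]
We use three finite-dimensional spaces:
\begin{itemize}
\item $\mathcal P_k$, the one-forms on $\Pi$ with polynomial coefficients of degree at most $k-1$;
\item $\mathcal A_k$, the homogeneous polynomial maps $A:\R^n\to\R^n$ of degree $k-1$ with $p\cdot A(p)\equiv0$;
\item $\mathcal Q_k$, the homogeneous polynomials of degree $k$ on $\Pi_0$.
\end{itemize}
Define $\iota:\mathcal A_k\to\mathcal P_k$ by $\iota A=\sum A_i\,dp_i$. Define $\pi:\mathcal P_k\to\mathcal Q_k$ by letting $\pi(\sum R_i\,dp_i)(\xi)$ be the coefficient of $a^{k-1}$ in $\xi\cdot R(p+a\xi)$. Then $\iota$ is injective and $\pi\iota=0$. Applying $\pi$ to exact forms shows that it is onto. Moreover,
\[
\dim\mathcal A_k=n\tbinom{n+k-2}{k-1}-\tbinom{n+k-1}{k}=(n-1)\tbinom{n+k-2}{k-1}-\tbinom{n+k-2}{k}=\dim\mathcal P_k-\dim\mathcal Q_k .
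\]
Hence
\begin{equation}\label{exact}
\ker\pi=\iota\mathcal A_k .
\end{equation}

\begin{lemma}\label{top}
We have $T_k\in\mathcal P_k$ and $\pi T_k(\xi)=Q_k(\xi\cdot h)$, where the functional $Q_k$ does not depend on $n$. In particular, $Q_k(h_1)$ is the coefficient of $\eta^kp_1^{k-1}$ in $\lambda_1-\lambda_2$ for the problem with $n=2$ and $h_2=0$.
\end{lemma}

\begin{proof}
For $u$ near $U$ and a small scalar function $\tilde h$, let $\Lambda(\tilde h,u)$ and $w>0$ be the principal eigenpair of
\[
\Delta w+(f(u)-\Lambda)(g+\tilde h)(u)w=0,\qquad \int w=1,
\]
and put $D(\tilde h,u)=(g+\tilde h)(u)w$. With $c=\int w_i$, problem \eqref{static} becomes
\[
\epsilon\Delta u+u(m-u)=cF(u)\sum_ip_iD(\eta h_i,u),\qquad \sum_ip_i\Lambda(\eta h_i,u)=0 .
\]
Set $\xi=\eta(p-\mathbf e_n)\in\Pi_0$, where $\mathbf e_i$ are the coordinate vectors. For $G=D$ or $G=\Lambda$,
\[
\sum_ip_iG(\eta h_i,u)=G(\eta h_n,u)+\sum_i\xi_i\frac{G(\eta h_i,u)-G(0,u)}\eta .
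\]
This is smooth in $(\eta,\xi,u)$, and at $\eta=0$ it equals $G(0,u)+G_{\tilde h}(0,u)[\xi\cdot h]$. Hence $u$ is a smooth function of $(\eta,\xi)$ near $(0,0)$, and at $\eta=0$ it depends only on the function $\xi\cdot h$.

It follows that $\lambda_i-\lambda_n=\eta S_i(\eta,\eta(p-\mathbf e_n))$ with $S_i$ smooth, so $T_k\in\mathcal P_k$. Finally, $\pi T_k$ is the Taylor term of degree $k$ of $\sum_i\xi_iS_i(0,\xi)=\Lambda_{\tilde h}(0,u)[\xi\cdot h]$, which depends only on $\xi\cdot h$.
\end{proof}

\subsection{Thin layers}
Fix a finite set $\Sigma$ of regular values of $U$. For each $s\in\Sigma$ take $H^s\in C_c^\infty(\R;\R^n)$, which is a closed curve through the origin. For small $\sigma>0$ set
\begin{equation}\label{h}
\Gamma(u)=\sum_{s\in\Sigma}H^s\Big(\frac{u-s}\sigma\Big),\qquad h_i=\frac{\Gamma_i'}F .
\end{equation}
The \emph{moments} of a curve $H$ are the line integrals
\[
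A_k(H)(p)=\int_\R(p\cdot H)^{k-1}H'\,dy .
\]
They satisfy $A_k(H)\in\mathcal A_k$ and $A_1(H)=0$. The next lemma is the main estimate of the paper.

\begin{lemma}\label{layer}
Let the curves $H^s$ have supports in a fixed interval $(-y_0,y_0)$ and range over a bounded subset of $C^\infty$. The following hold uniformly as $\sigma\to0$.
\begin{itemize}
\item[(i)] Let $0<\beta_0\le1$, and suppose that $A_l(H^s)=O(\sigma^{\beta_0})$ for all $l<k$ and $s\in\Sigma$. Then, for every $\beta<\beta_0$,
\[
T_k=\sum_{s\in\Sigma}c_k(s)\,\iota A_k(H^s)+O(\sigma^\beta),
\]
where $c_k(s)\ne0$ if $s\ne s_0$.
\item[(ii)] Without any condition on the moments,
\[
\pi T_k(\xi)=\sigma\,\tilde c_k\sum_{s\in\Sigma}M_k(s)\int_\R(\xi\cdot H^s)^k\,dy+o(\sigma),
\]
where $\tilde c_k\neq0$.
\end{itemize}
The constants $c_k(s)$ and $\tilde c_k$ do not depend on the curves.
\end{lemma}

\begin{proof}
All quantities are expanded in powers of $\eta$, and \emph{all estimates refer to individual Taylor coefficients}. They are uniform for $p\in\Sx$.

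Let $\Omega_\sigma=\bigcup_s\{|U-s|<y_0\sigma\}$ be the union of the layers. A function is called \emph{negligible} if it is $O(\sigma^\beta)$ in $L^r$ for all $\beta<\beta_0$ and all $r<\infty$. We use the same word for numbers, and for functionals with the norms of $(W^{1,r'})^*$. The trace inequality on the level sets of $U$ gives
\begin{equation}\label{trace}
\Big|\int_{\Omega_\sigma}G\psi\Big|\le C\sigma^{1-1/r}\|G\|_{L^r}\|\psi\|_{W^{1,r'}},\qquad 1<r\le\infty .
\end{equation}
Thus a bounded function supported in $\Omega_\sigma$ is $O(\sigma)$ as a functional. Taking $r$ large, we also see that $\sigma^{-1}1_{\Omega_\sigma}G$ is a negligible functional whenever $G$ is a negligible function.

\smallskip
\emph{Step 1: fixing the level sets.} Let $\chi$ be a smooth cut-off, supported in the regular values of $U$ and equal to $1$ near $\Sigma$. The field $X=\chi(U)\nabla U/q^2$ is tangent to $\partial\Omega$; let $\varphi_t$ be its flow. By the implicit function theorem, each $u$ close to $U$ in $C^1$ determines a small function $\zeta$ such that
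\[
u\circ\Phi=\hat u:=U+(1-\chi(U))\zeta,\qquad \Phi(x)=\varphi_{-\zeta(x)}(x).
\]
The map $\Phi$ is a diffeomorphism of $\bar\Omega$, with
\[
D\Phi=D\varphi_{-\zeta}\,(I-X\otimes\nabla\zeta),\qquad J=\det D\Phi=\rho(x,\zeta)(1-X\cdot\nabla\zeta),
\]
where $\rho$ is smooth and $\rho(x,0)=1$. Put $\hat w_i=w_i\circ\Phi$. The purpose of this change of variables is that $\Gamma'(u)\circ\Phi=\Gamma'(U)$ for small $\eta$, so expanding in $\eta$ no longer differentiates $\Gamma$.

Write $\frac\epsilon2\int|\nabla u|^2=\int\mathcal E(x,\zeta,\nabla\zeta)$, where $\mathcal E=\frac\epsilon2J|D\Phi^{-T}\nabla\hat u|^2$. A variation $\psi$ of $\zeta$ induces a variation $\tilde\psi$ of $u$ with
\[
J\,\tilde\psi\circ\Phi=\rho\,\big(1-(\chi\chi')(U)\zeta\big)\psi .
\]
Test the prey equation with $\tilde\psi$ and the predator equations with $\psi\circ\Phi^{-1}$. We obtain
\begin{gather}
\int\mathcal E_{\nabla\zeta}\cdot\nabla\psi+\Big(\mathcal B+\eta\rho\sum_ip_i\Gamma_i'(U)\hat w_i\Big)\psi=0,\label{w1}\\
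\int JD\Phi^{-1}D\Phi^{-T}\nabla\hat w_i\cdot\nabla\psi-(f(\hat u)-\lambda_i)\Big(g(\hat u)+\eta\frac{\Gamma_i'(U)}{F(U)}\Big)\hat w_iJ\psi=0,\label{w2}
\end{gather}
together with $\int(\hat w_i-\hat w_n)J=0$ and $\sum p_i\lambda_i=0$. Here $\mathcal B$ is a smooth function of $(x,p,\zeta,\nabla\zeta,\hat w)$ which is independent of $\sigma$.

Let $\mathbf z=(\zeta,\hat w_i-W,\lambda_i)\sim\sum_{k\ge1}\eta^k\mathbf z_k$. The linearization $\mathcal L$ of this system is that of \eqref{static}, with $\dot u=\zeta$ and $\dot w_i=(\hat w_i-W)+\zeta X\cdot\nabla W$. It is therefore invertible and independent of $\sigma$. The equation of order $k$ expresses $\mathcal L\mathbf z_k$ through polynomials in $\mathbf z_l$ and $\nabla\mathbf z_l$ with $l<k$. Their coefficients are bounded, except for those containing $\Gamma'(U)$. These are $O(\sigma^{-1})$, are supported in $\Omega_\sigma$, and multiply $\psi$ rather than $\nabla\psi$.

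Induction, H\"older's inequality and \eqref{trace} now give the following comparison. Let $\mathbf z^a$ be a series without constant term whose coefficients are bounded in $W^{1,\infty}$, and let $\mathrm{Res}_l$ be the coefficients of its residual. If $\mathrm{Res}_l$ is negligible for all $l<k$, then $\mathbf z_l-\mathbf z_l^a$ and its gradient are negligible for $l<k$, and
\begin{equation}\label{compare}
\mathcal L(\mathbf z_k-\mathbf z_k^a)=-\mathrm{Res}_k+\text{negligible terms}.
\end{equation}

\smallskip
\emph{Step 2: an approximate solution.} For one layer, with $H=H^s$, set
\[
\tau(x,y)=\Big(1+\frac{2\eta W\,p\cdot H(y)}{\epsilon q^2}\Big)^{1/2},\qquad
K_i(x,y)=-\frac{\eta e(U)W}q\int_{-\infty}^y\Big(\frac{H_i'}\tau-\vartheta\int_\R\frac{H_i'}\tau\Big).
\]
The integrals are taken in the second variable with $x$ fixed, and $\vartheta\in C_c^\infty((-y_0,y_0))$ has integral one. Both $\tau-1$ and $K_i$ vanish for $|y|\ge y_0$. Define $\lambda_i^a=0$ and
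\[
\zeta^a=\sigma\chi(U)\int_{-\infty}^y\Big(1-\frac1\tau\Big),\qquad
\hat w_i^a-W=\frac{\sigma\chi(U)}q\int_{-\infty}^y\Big(\frac{K_i+\partial_\nu W}\tau-\partial_\nu W\Big),
\]
evaluated at $y=(U-s)/\sigma$ and summed over $s\in\Sigma$. These functions are $O(\sigma)$. Up to uniform errors $O(\sigma)$,
\begin{equation}\label{profile}
\begin{gathered}
\nabla\zeta^a=(1-\tau^{-1})\nabla U,\qquad J=\tau^{-1},\\
D\Phi^{-T}\nabla\hat u=\tau\nabla U,\qquad D\Phi^{-T}\nabla\hat w_i^a=\nabla W+K_i\nu .
\end{gathered}
\end{equation}

To compute the residual, we subtract the equations of the resident state. In the layers,
\[
\mathcal E(x,0,P)=\frac\epsilon2\Big(q^2+\nabla U\cdot P+\frac{|P|^2}{1-X\cdot P}\Big).
\]
So, up to $O(\sigma)$, the flux in \eqref{w1} changes by $\frac\epsilon2(\tau^2-1)\nabla U=\eta W\,(p\cdot\Gamma(U))X$. Together with the leading part of the term containing $\Gamma'$, this gives
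\[
\eta\int WX\cdot\nabla\big(p\cdot\Gamma(U)\,\psi\big)=-\eta\int p\cdot\Gamma(U)\,\dv(WX)\,\psi .
\]
This term and all remaining terms are $O(\sigma)$ as functionals, by \eqref{trace}. The residuals of the scalar conditions are $O(\sigma)$ as well.

Up to $O(\sigma)$, the flux in \eqref{w2} changes by
\[
K_i\nu+(\tau^{-1}-1)(\nabla W-\partial_\nu W\,\nu).
\]
Both fields are tangent to $\partial\Omega$. The second is orthogonal to $\nabla U$, so its divergence is bounded and supported in $\Omega_\sigma$. After integration by parts, the residual of \eqref{w2} in each layer is therefore
\[
-\frac1\sigma\Big(q\,\partial_yK_i+\eta e(U)W\frac{H_i'}\tau\Big)=-\frac{\vartheta(y)}\sigma\,\eta e(U)W\int_\R\frac{H_i'}\tau ,
\]
up to a functional of size $O(\sigma)$. Its coefficient of order $k$ is
\begin{equation}\label{res}
-\frac{\vartheta(y)}\sigma\,e(U)W\binom{-1/2}{k-1}\Big(\frac{2W}{\epsilon q^2}\Big)^{k-1}A_k(H)_i(p).
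\end{equation}

\smallskip
\emph{Step 3: proof of (i).} By \eqref{res} and \eqref{trace}, $\mathrm{Res}_l$ is negligible for $l<k$. In \eqref{compare}, subtract the $n$th predator equation from the $i$th and test with $W$. By \eqref{lin}, the left side is $\int g(U)W^2$ times the coefficient of $\eta^k$ in $\lambda_i-\lambda_n$. The coarea formula gives (i), with
\[
c_k(s)=\binom{-1/2}{k-1}\Big(\frac2\epsilon\Big)^{k-1}\frac{e(s)I_k(s)}{\int g(U)W^2},
\]
where $I_k>0$ is as in the proof of Lemma \ref{sign}.

\smallskip
\emph{Step 4: proof of (ii).} By Lemma \ref{top}, it suffices to take $n=2$ and $h_2=0$ and to find the coefficient of $\eta^kp_1^{k-1}$ in $\lambda_1-\lambda_2$. We now write $H$ and $\Gamma$ for the first components. All moments vanish, so we may take $\beta_0=1$. Then $\mathbf z$ is negligible at every order, and the true solution satisfies \eqref{profile} up to negligible errors. Moreover,
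\[
K_2=0,\qquad K_1=-\epsilon e(U)q(\tau-1)/p_1 .
\]
The product of two negligible functions has integral $o(\sigma)$. So does the product of a negligible function with a bounded function supported in $\Omega_\sigma$. We use these two facts repeatedly, always after pulling back by $\Phi$.

Testing the two predator equations against each other gives
\[
(\lambda_1-\lambda_2)\int g(u)w_1w_2=\mathcal I-\eta\lambda_1\int h_1(u)w_1w_2,\qquad
\mathcal I=\eta\int e(u)\Gamma'(u)w_1w_2 .
\]
The integral $\int h_1(u)w_1w_2$ is negligible, because $\int_\R H'/\tau=0$ for each $x$. The $\lambda_i$ are negligible too. Hence
\begin{equation}\label{diff}
(\lambda_1-\lambda_2)\int g(U)W^2=\mathcal I+o(\sigma).
\end{equation}

We remove the large factor $\Gamma'$ from $\mathcal I$ by an identity of Rellich--Pohozaev type. Put
\[
a=u-U,\qquad Y=e(U)WX,\qquad \Theta=\chi(U)\big(e(u)w_2-e(U)W\big).
\]
The prey equation reads $\epsilon\Delta a=\eta p_1\Gamma'(u)w_1+r_0$, where $r_0$ is a smooth function of $(x,u,w_1,w_2)$ that vanishes at the resident state. On the support of $\Gamma'(u)$ we have $e(u)w_2=\Theta-Y\cdot\nabla a+Y\cdot\nabla u$. Since $Y\cdot\mathbf n=\nabla a\cdot\mathbf n=0$, integration by parts yields
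\begin{align*}
p_1\mathcal I={}&\epsilon\int\Big(-\nabla a\cdot\nabla\Theta+\nabla a\cdot DY\nabla a-\frac12|\nabla a|^2\dv Y\Big)\\
&-\int r_0(\Theta-Y\cdot\nabla a)-\eta p_1\int\Gamma(u)\dv(w_1Y).
\end{align*}
After pulling back, $r_0$ and $\Theta$ are negligible. Up to negligible errors, $\nabla a=(\tau-1)\nabla U$ and $\nabla\Theta=e'(U)W(\tau-1)\nabla U$. Also $\eta p_1\Gamma(U)=\epsilon q^2(\tau^2-1)/(2W)$. In the layers $Y=b\nu$, with $b=eW/q$. Therefore
\begin{align*}
p_1\mathcal I=\epsilon\int_{\Omega_\sigma}\frac{q^2}\tau\Big\{&(\tau-1)^2\Big(\frac{\partial_\nu b-\kappa b}2-e'W\Big)\\
&-\frac{\tau^2-1}2\Big(\partial_\nu b+\kappa b+b\,\partial_\nu\ln W+\frac{bK_1}W\Big)\Big\}dx+o(\sigma).
\end{align*}
The function $\tau$ depends on $\eta$ and $p_1$ only through $\eta p_1$. Thus the term with $K_1$ produces only monomials $\eta^kp_1^{k-1}$, whereas we need the coefficient of $\eta^kp_1^k$. Using $\partial_\nu b=e'W+b\,\partial_\nu\ln(W/q)$, we can write the rest of the integrand as $q^2$ times
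\[
(\tau^{-1}-1)\,b\Big(\frac32\partial_\nu\ln W-\partial_\nu\ln q\Big)-(\tau-1)\Big(e'W+\kappa b+\frac b2\partial_\nu\ln W\Big).
\]
Since $\binom{-1/2}k=-(2k-1)\binom{1/2}k$, the coefficient of $\eta^kp_1^k$ in this expression is
\[
-\binom{1/2}k\Big(\frac{2WH}{\epsilon q^2}\Big)^k\frac Wq\Big[e'q+e\big(\kappa+(3k-1)\partial_\nu\ln W-(2k-1)\partial_\nu\ln q\big)\Big].
\]
Finally, $dx=\sigma q^{-1}dS\,dy$. By \eqref{M} and \eqref{diff}, (ii) holds with
\[
\tilde c_k=-\epsilon\binom{1/2}k\Big(\frac2\epsilon\Big)^k\Big(\int g(U)W^2\Big)^{-1}.\qedhere
\]
\end{proof}

\subsection{Prescribing the growth rates}
Assume $(S_L)$. Choose $\Sigma$ so that it contains all the values needed in $(S_L)$ and a value $\bar s\neq s_0$. We show that the leading terms in Lemma \ref{layer} can be chosen freely. The first half of the proof is an elementary case of the Chow--Rashevskii controllability argument.

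\begin{lemma}\label{loops}
For $(a_k,b_k)_{k\le L}$ in a given compact subset of $\bigoplus_{k\le L}\mathcal A_k\times\mathcal Q_k$, there are curves $H^s$, supported in a fixed interval and depending continuously on $(a_k,b_k)$ in $C^\infty$, such that for all $k\le L$
\[
c_k(\bar s)A_k(H^{\bar s})=a_k,\qquad A_k(H^s)=0\quad(s\ne\bar s),\qquad
\tilde c_k\sum_sM_k(s)\int_\R(\xi\cdot H^s)^k=b_k(\xi).
\]
\end{lemma}

\begin{proof}
All these integrals add when curves are translated to disjoint intervals and summed. Reversing $y$ changes the sign of every moment, and $A_k(cH)=c^kA_k(H)$.

We first show that the moments $A_k(H)$ span $\mathcal A_k$ for $k\ge2$. Let $\mathfrak l$ be a linear functional on the homogeneous maps of degree $k-1$ which annihilates all of them. The one-form $\sum_i\mathfrak l((p\cdot z)^{k-1}\mathbf e_i)\,dz_i$ has zero integral over every closed curve through the origin, so it is closed. Thus $\mathfrak l$ annihilates $(p\cdot z)^{k-2}(p_j\mathbf e_i-p_i\mathbf e_j)$ for all $z,i,j$. Powers of linear forms span the homogeneous polynomials, and every $A\in\mathcal A_k$ satisfies
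\[
kA=\sum_{i<j}(\partial_jA_i-\partial_iA_j)(p_j\mathbf e_i-p_i\mathbf e_j).
\]
Hence $\mathfrak l$ vanishes on $\mathcal A_k$.

By Vandermonde's determinant, there are integers $n_1,\dots,n_L$ such that $\sum_jn_jj^l$ is positive for $l=k$ and zero for the other $l\in\{1,\dots,L\}$. Joining $|n_j|$ copies of $jH$, reversed when $n_j<0$, isolates the moment of order $k$. So $\mathcal A_k$ has a basis of moments of curves $G$ whose other moments of order at most $L$ vanish. A real multiple $cA_k(G)$ is obtained, continuously in $c$, by joining $(c^+)^{1/k}G(y)$ and $(c^-)^{1/k}G(-y)$. This realizes the $a_k$ at the level $\bar s$.

To adjust the $b_k$, fix a nonzero bump function $\vartheta\ge0$ and use the curves $z\vartheta(y/t)$ with $z\in\R^n$ and $t>0$. Their moments vanish. Placed at the level $s$, such a curve adds to $(b_k)$ the vector
\begin{equation}\label{gen}
t\Big(\tilde c_kM_k(s)(\xi\cdot z)^k\int\vartheta^k\Big)_{k\le L}.
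\end{equation}
Suppose that a nonzero functional $(\mathfrak l_k)$ is nonnegative on all these vectors, and let $k$ be the largest index with $\mathfrak l_k\ne0$. Scaling $z$ to infinity gives $\tilde c_kM_k(s)\mathfrak l_k((\xi\cdot z)^k)\ge0$ for all $s\in\Sigma$ and all $z$. This contradicts $(S_L)$: for odd $k$ replace $z$ by $-z$, and for even $k$ change $s$.

The convex cone generated by \eqref{gen} is therefore all of $\bigoplus\mathcal Q_k$. Choose finitely many generators that span this space and satisfy a linear relation with strictly positive coefficients. Express the required correction linearly in these generators and add a large multiple of the relation. This gives continuous positive weights $t$, as required.
\end{proof}

\begin{proposition}\label{jets}
Let $L\ge2$ and assume $(S_L)$. For every polynomial map $R:\R^n\to\R^n$ of degree at most $L-2$, there are $h_1,\dots,h_n\in C_c^\infty((0,\infty))$ such that
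\begin{equation}\label{target}
\lambda_i(p,\eta)=\eta^L\big(R_i(p)-p\cdot R(p)\big)+O(\eta^{L+1})\quad\text{uniformly on }\Sx .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{exact}, $\sum R_i\,dp_i=\iota a_L^*$ for some $a_L^*\in\mathcal A_L$. Put $a_k^*=0$ for $k<L$, and let $T\mapsto T^\flat$ be a linear left inverse of $\iota$. On the compact convex set
\[
\mathcal D_\sigma=\{(a_k,b_k)_{k\le L}:\ |a_k-a_k^*|\le\sigma^{1/k},\ |b_k|\le1\}
\]
define $h$ by Lemma \ref{loops} and \eqref{h}.

For $k\ge2$, the moments of order less than $k$ are $O(\sigma^{1/(k-1)})$. Also $\mathcal A_1=\{0\}$. Lemma \ref{layer} therefore gives, uniformly on $\mathcal D_\sigma$,
\[
T_k^\flat=a_k+o(\sigma^{1/k}),\qquad \sigma^{-1}\pi T_k=b_k+o(1).
\]
For a fixed small $\sigma$, the continuous map
\[
(a_k,b_k)\longmapsto\big(a_k^*+a_k-T_k^\flat,\ b_k-\sigma^{-1}\pi T_k\big)
\]
sends $\mathcal D_\sigma$ into itself. At a Brouwer fixed point, $T_k^\flat=a_k^*$ and $\pi T_k=0$. By \eqref{exact}, $T_k=0$ for $k<L$ and $T_L=\sum R_i\,dp_i$. Together with $\sum p_i\lambda_i=0$, this is \eqref{target}.
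\end{proof}

\section{Dynamics of system \eqref{model}}

\subsection{Invariant manifolds}
We use the center manifold theorem for maps, with parameters and asymptotic phase, in the following form.

\begin{lemma}[\cite{HPS,NS}]\label{cm}
Let $B$ be a linear operator on a Banach space $Z$ with $\|B\|\le1/4$, and let $k_0\ge1$. Let $\mathcal N(p,z,\eta)\in\R^{n-1}\times Z$ be defined for $p\in\R^{n-1}$, $\|z\|\le\varrho$ and small $\eta$, with bounded derivatives up to order $k_0+1$. Assume that $\|\mathcal N\|\le\varrho/2$ and that $\sup\|D_{(p,z)}\mathcal N\|$ is sufficiently small, depending on $k_0$. Then the map $(p,z)\mapsto(p,Bz)+\mathcal N$ has an invariant graph $z=G(p,\eta)$ of class $C^{k_0}$ in $(p,\eta)$. Each step reduces $\|z-G(p,\eta)\|$ by at least half. Every orbit is within $O(2^{-j})$, after $j$ steps, of an orbit on the graph.
\end{lemma}

\begin{definition}\label{def}
Let $\mathcal V$ be a $C^\ell$ vector field on $\Sx$ which is tangent to every face. The rates $d_1,\dots,d_n$ \emph{realize} $\mathcal V$ on a set of initial data if there are constants $\omega,c>0$ and a $C^\ell$ embedding $E$ of $\Sx$ into this set with the following properties.
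\begin{itemize}
\item[(a)] In $E(p)$ the prey is positive, and predator $i$ is positive if $p_i>0$ and absent if $p_i=0$.
\item[(b)] For every solution of $p'=\mathcal V(p)$ in $\Sx$, $E(p(\omega t))$ solves \eqref{model}.
\item[(c)] Every solution $\mathbf u$ with initial value in the set is global and satisfies
\[
\|\mathbf u(t)-E(p(\omega t))\|_{\mathcal X}=O(\exp(-ct))
\]
for some solution of $p'=\mathcal V(p)$. Moreover, $p_i>0$ exactly when $v_i(\cdot,0)\not\equiv0$.
\end{itemize}
\end{definition}

\subsection{Preliminary results}
At $\eta=0$ all predators are identical, and
\[
\mathcal M_0=\{(U,p_1V,\dots,p_nV):p\in\Sx\}
\]
is a simplex of steady states. We show that it persists, and that the flow on it is determined by the growth rates $\lambda_i$.

\begin{proposition}\label{reduce}
Let $(U,V)$ be linearly stable, assume \eqref{target}, and let $\ell\ge1$. There is a neighborhood $\mathcal U$ of $\mathcal M_0$ such that, for small $\eta>0$, the rates \eqref{di} realize a vector field $\mathcal V_\eta$ on the nonnegative data in $\mathcal U$. Moreover, $\mathcal V_\eta\to\mathcal V_R$ in $C^\ell(\Sx)$ as $\eta\to0$.
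\end{proposition}

\begin{proof}
\emph{Step 1: the invariant graph.} Near $\mathcal M_0$ we use the coordinates
\[
P_i(\mathbf u)=\frac{\int v_iW}{\int vW},\qquad z=\big(u-U,\ v-V,\ (v_i-P_iv)_{i\le n}\big).
\]
Put $\varpi_i(u)=d_i(u)\Delta W+f(u)W$, which vanishes when $u=U$ and $\eta=0$. Along solutions,
\begin{equation}\label{G}
P_i'=\mathcal G_i(\mathbf u,\eta):=\frac{\int v_i\varpi_i(u)-P_i\sum_j\int v_j\varpi_j(u)}{\int vW}.
\end{equation}
At $\eta=0$ the numerator is $\int(v_i-P_iv)\varpi_i(u)=O(\|z\|^2)$.

At $\eta=0$ and $z=0$, the linearized equation for $z$ is independent of $P$. Its first two components form the linearized system for one predator. The others solve $\psi_t=\Delta(d(U)\psi)+f(U)\psi$ with $\int\psi W=0$. This last operator is self-adjoint with weight $d(U)$, and its principal eigenfunction is $V$, with eigenvalue $0$. So all components decay exponentially.

For a large fixed $t_*$, the time-$t_*$ map thus has the form
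\[
\Psi(p,z)=(p,Bz)+\mathcal N,\qquad \|B\|\le\tfrac14,
\]
with $\mathcal N=O(\|z\|^2+|\eta|)$ and $D_{(p,z)}\mathcal N=O(\|z\|+|\eta|)$. Multiply $\mathcal N$ by a cut-off in $p\in\Pi$ which equals one near $\Sx$. Lemma \ref{cm} applies with $k_0=L+\ell$ if first $\varrho$ and then $\eta$ are small, and $G(p,0)=0$. Let $\mathcal U=\{\|z\|\le\varrho\}$, and let $E(p)$ be the point of the graph over $p\in\Sx$. Nonnegative solutions have $P\in\Sx$, so the cut-off does not affect them.

\smallskip
\emph{Step 2: properties (a)--(c).} For each $j$, the continuous map $p\mapsto P(\Psi^j(p,0))$ sends every face of $\Sx$ into itself, so it is onto. Given $p\in\Sx$, choose for each $j$ an orbit that starts in $\mathcal M_0$ and has $P=p$ at step $j$. These orbits approach the graph uniformly. After a shift of time, a subsequence converges to a two-sided orbit of nonnegative points of $E(\Sx)$ through $E(p)$.

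Since $G=O(\eta)$, the corresponding entire solution stays in $\mathcal U$ at all times. Every two-sided orbit in $\mathcal U$ lies on the graph, so the solution stays in $E(\Sx)$. This proves (b), with
\[
\omega=\eta^L,\qquad \mathcal V_\eta(p)=\eta^{-L}\mathcal G(E(p),\eta).
\]
Property (a) follows from the strong maximum principle.

A nonnegative solution starting in $\mathcal U$ approaches an orbit on the graph at the rate $2^{-j}$. On the graph, the map is $O(\eta)$-close to the identity in $C^1$ and maps $\Sx$ onto itself. An orbit outside $\Sx$ therefore cannot approach $\Sx$ at this rate, and the limiting orbit lies in $E(\Sx)$. By \eqref{G}, $|\mathcal G_i|\le C(\|z\|+\eta)P_i$ on nonnegative states. Hence, along either solution, a positive frequency decays at most like $\exp(-C\eta t)$. The same frequencies must then vanish on both, which proves (c).

\smallskip
\emph{Step 3: the vector field.} From the solution of \eqref{static}, form the state $\mathbf u_p=(u,(p_ig_i(u)w_i)_i)$. It is a steady state of the system in which predator $i$ has death rate $\theta+\lambda_i$. Since $\lambda_i=O(\eta^L)$, we have $\Psi(\mathbf u_p)-\mathbf u_p=O(\eta^L)$. As $\Psi$ halves the distance to the graph,
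\[
\mathbf u_p-E(\bar p)=O(\eta^L),\qquad \bar p:=P(\mathbf u_p)=p+O(\eta).
\]
Between these two states, $D_{\mathbf u}\mathcal G=O(\eta)$. Also $\mathcal G_i(\mathbf u_p,\eta)=\bar p_i(\lambda_i-\bar p\cdot\lambda)$. By \eqref{target},
\[
\mathcal G(E(\bar p),\eta)=\eta^L\mathcal V_R(\bar p)+O(\eta^{L+1}).
\]
The map $p\mapsto\bar p$ preserves faces and is therefore onto, so this holds on all of $\Sx$. The left side is of class $C^{L+\ell}$ in $(\bar p,\eta)$. Taylor's formula in $\eta$ now gives convergence in $C^\ell$.
\end{proof}

\subsection{Main results}
We begin with the local result. It allows any decreasing resident rate, including the rates $\mu\exp(-ku)$ and $\mu(1+u)^{-k}$ $(k>0)$ considered in \cite{TW}.

\begin{theorem}\label{local}
Assume $(H_1)$ and $(H_2)$, and let $N\in\{2,3\}$. Let $d'<0$, and let $(U,V)$ be a linearly stable positive steady state for one predator with rate $d$. Suppose that $s_0$ is a regular value of $U$ and that $U$ has a simple saddle. Then for all $n\ge2$, $\ell\ge2$, $\delta>0$ and $R\in C^\ell(\Sx;\R^n)$, there are rates $d_1,\dots,d_n$ satisfying $(H_3)$ and $\|d_i-d\|_{C^\ell}<\delta$ which realize a vector field $\mathcal V$ with $\|\mathcal V-\mathcal V_R\|_{C^\ell}<\delta$ on the nonnegative data in a neighborhood of $\mathcal M_0$.
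\end{theorem}

\begin{proof}
By approximation, we may assume that $R$ is a polynomial map. Let $L\geq 2$ be such that its degree is at most $L-2$. Lemma \ref{sign}(ii) gives $(S_L)$, so Propositions \ref{jets} and \ref{reduce} apply. The $h_i$ are fixed and compactly supported, and $g'>0$. Hence the rates \eqref{di} satisfy $(H_3)$ and are close to $d$ when $\eta$ is small.
\end{proof}

The global result holds in every heterogeneous habitat and in every dimension.

\begin{theorem}\label{global}
Given $\epsilon,\alpha>0$, assume $(H_1)$ and $(H_2)$, and let $\theta_1<\theta^*$ be as in Lemma \ref{sign}. Let $\theta\in(\theta_0,\theta^*)$ be such that $F^{-1}(\theta/\alpha)$ is a regular value of $\tilde u$; by Sard's theorem, this excludes only a relatively closed set of measure zero. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\theta>\theta_1$;
\item[(ii)] $N\in\{2,3\}$ and $\tilde u$ has a simple saddle.
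\end{itemize}
Then there is $\mu_0\in(0,\mu^*(\theta))$ with the following property. For all $\mu\in(\mu_0,\mu^*(\theta))$, $n\ge2$, $\ell\ge2$, $\delta>0$ and $R\in C^\ell(\Sx;\R^n)$, there are rates $d_1,\dots,d_n$ satisfying $(H_3)$ which realize a vector field $\mathcal V$ on the set of \emph{all} admissible data, with
\[
\|d_i-\mu\|_{C^\ell([0,\infty))}<\delta,\qquad \|\mathcal V-\mathcal V_R\|_{C^\ell(\Sx)}<\delta .
\]
\end{theorem}

\begin{proof}
Regular values and simple saddles persist under small $C^2$ perturbations. By Lemmas \ref{resident} and \ref{sign}, we can choose $\mu_0$ so that, for $\mu\in(\mu_0,\mu^*)$ and $\gamma=0$, the resident state satisfies $(S_L)$ for every $L$.

As before, assume that $R$ is polynomial of degree at most $L-2$. Fix $\gamma>0$ so small that Lemma \ref{resident} and $(S_L)$ hold for $d=\mu(1+\gamma\exp(-u))$, and that $\|d-\mu\|_{C^\ell}<\frac12\min\{\delta,\delta_0,\delta_1\}$. Propositions \ref{jets} and \ref{reduce} give the conclusion on the nonnegative data in a neighborhood $\mathcal U$ of $\mathcal M_0$ which is independent of $\eta$.

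It remains to show that every admissible solution enters $\mathcal U$ when $\eta$ is small. Suppose that this fails along a sequence $\eta\to0$. Lemma \ref{bounds} and compactness then give an entire solution in $\mathcal K_1$, for $\eta=0$, which never meets the interior of $\mathcal U$. Its components $(u,v)$ solve the system with one predator, so $(u,v)\equiv(U,V)$ by Lemma \ref{resident}. Each $v_i$ is then a bounded entire solution of
\[
(v_i)_t=\Delta(d(U)v_i)+f(U)v_i,
\]
and hence a constant multiple of $V$. The solution lies in $\mathcal M_0$, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{global}, each of the following occurs for suitable decreasing rates arbitrarily close to the constant $\mu$.
\begin{itemize}
\item[(i)] For any $n\ge2$, the prey and all $n$ predators coexist at an asymptotically stable steady state, which attracts every nonnegative solution in which all species are initially present.
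\item[(ii)] Two predators have at least any prescribed number of stable coexistence states.
\item[(iii)] Three predators have at least any prescribed number of stable positive periodic orbits.
\item[(iv)] Four predators coexist on a chaotic hyperbolic attractor.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take $R_i=-p_i$. The barycenter $p^*$ is a hyperbolic sink of $\mathcal V_R$, so for small $\delta$ the field $\mathcal V$ has a sink that attracts a fixed neighborhood of $p^*$. The two fields are $C^1$-close and tangent to the faces, so $\mathcal V_i/p_i=|p|^2-p_i+O(\delta)$. Along interior orbits,
\[
\Big(\sum_i\ln p_i\Big)'=n|p-p^*|^2+O(\delta).
\]
Since $\sum\ln p_i\le0$, every interior orbit enters that neighborhood. Definition \ref{def}(c) gives global attraction, and the contraction towards the graph gives stability in $\mathcal X$.

Every smooth vector field $\mathcal Z$ with compact support in the interior of $\Sx$ equals $\mathcal V_R$ with $R_i=\mathcal Z_i/p_i$. Hyperbolic attractors persist under small $C^1$ perturbations. It therefore suffices to take sinks in an interval for (ii), attracting cycles in a disc for (iii), and the suspension of a Plykin attractor \cite{Pl} in a solid torus for (iv).
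\end{proof}

\begin{remark}{\em We close with two comments.
\begin{itemize}
\item The density dependence is essential in Corollary \ref{cor}(i). Suppose that the $d_i$ are distinct constants and that two predators are present at a steady state. Then $\lambda_1(\cdot,f(u))$ has two zeros, so $f(u)\equiv0$. This forces $u$, all $v_i$ and finally $m$ to be constant, contrary to $(H_1)$. Thus the number of distinct strategies that one prey supports at equilibrium is at most one for random dispersal, and is unbounded in every neighborhood of it. This gives a precise form to the conclusion about biodiversity drawn in \cite{TW}.
\item The constructed rates depend on $R$ and $\delta$, and selection acts on the slow time scale $\eta^{-L}$. We do not claim that the same freedom exists within a fixed family such as $\mu_i\exp(-k_iu)$. Global attraction is proved only for $\mu$ near $\mu^*$; for other parameters, Theorem \ref{local} gives local attraction under its stated hypotheses.
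\end{itemize}}
\end{remark}

\begin{thebibliography}{99}
\bibitem{Am} H. Amann, Dynamic theory of quasilinear parabolic equations II. Reaction-diffusion systems, Differential Integral Equations 3 (1990), 13--75.
\bibitem{AM} R. A. Armstrong and R. McGehee, Competitive exclusion, Amer. Nat. 115 (1980), 151--170.
\bibitem{CDF} J. A. Ca\~nizo, L. Desvillettes and K. Fellner, Improved duality estimates and applications to reaction-diffusion equations, Comm. Partial Differential Equations 39 (2014), 1185--1204.
\bibitem{CC} R. S. Cantrell and C. Cosner, Spatial Ecology via Reaction-Diffusion Equations, Wiley, 2003.
\bibitem{CCL} R. S. Cantrell, C. Cosner and Y. Lou, Advection-mediated coexistence of competing species, Proc. Roy. Soc. Edinburgh Sect. A 137 (2007), 497--518.
\bibitem{CL} R. S. Cantrell and K.-Y. Lam, On the evolution of slow dispersal in multi-species communities, arXiv:2008.08498.
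\bibitem{DP} E. N. Dancer and P. Pol\'a\v cik, Realization of vector fields and dynamics of spatially homogeneous parabolic equations, Mem. Amer. Math. Soc. 140 (1999).
\bibitem{DHMP} J. Dockery, V. Hutson, K. Mischaikow and M. Pernarowski, The evolution of slow dispersal rates: a reaction diffusion model, J. Math. Biol. 37 (1998), 61--83.
\bibitem{GLMP} R. Gejji, Y. Lou, D. Munther and J. Peyton, Evolutionary convergence to ideal free dispersal strategies and coexistence, Bull. Math. Biol. 74 (2012), 257--299.
\bibitem{Ha} A. Hastings, Can spatial variation alone lead to selection for dispersal?, Theoret. Population Biol. 24 (1983), 244--251.
\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, Invariant Manifolds, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{JW} H.-Y. Jin and Z.-A. Wang, Global dynamics and spatio-temporal patterns of predator-prey systems with density-dependent motion, European J. Appl. Math. 32 (2021), 652--682.
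\bibitem{KO} P. Kareiva and G. Odell, Swarms of predators exhibit ``preytaxis'' if individual predators use area-restricted search, Amer. Nat. 130 (1987), 233--270.
\bibitem{KV} V. Kozlov and S. Vakulenko, On chaos in Lotka--Volterra systems: an analytical approach, Nonlinearity 26 (2013), 2299--2314.
\bibitem{Li} G. M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.
\bibitem{LM} Y. Lou and D. Munther, Dynamics of a three species competition model, Discrete Contin. Dyn. Syst. 32 (2012), 3099--3131.
\bibitem{LX} Y. Lou and M.-Z. Xin, Hopf bifurcation in a predator-prey model with diffusion and spatial heterogeneity, arXiv:2610.02630.
\bibitem{NS} K. Nipp and D. Stoffer, Invariant Manifolds in Discrete and Continuous Dynamical Systems, European Mathematical Society, 2013.
\bibitem{Pl} R. V. Plykin, Sources and sinks of A-diffeomorphisms of surfaces, Math. USSR-Sb. 23 (1974), 233--253.
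\bibitem{Po} P. Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, J. Differential Equations 119 (1995), 24--53.
\bibitem{Sm} S. Smale, On the differential equations of species in competition, J. Math. Biol. 3 (1976), 5--7.
\bibitem{TW} D. Tang and Z.-A. Wang, Coexistence of heterogenous predator-prey systems with density-dependent dispersal, arXiv:2304.08739.
\bibitem{three} A proof of the slow-dispersal conjecture for three competing species, preprint, arXiv:2612.21406.
\bibitem{taxis} Interspecies taxis promotes diversity, preprint, arXiv:2612.35282.
\end{thebibliography}
\end{document}
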